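\documentclass[oneside]{amsart}
\usepackage[width=170mm,top=30mm,bottom=32mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{teo}{Theorem}
\renewcommand{\theteo}{\Alph{teo}}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\re}{Re}

\title{On the Morse index of the Hoffman--Meeks minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Morse index of the Hoffman--Meeks surfaces, the one-parameter
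families of complete embedded minimal surfaces with three ends that deform the
Costa--Hoffman--Meeks surfaces. We prove that every member of genus $g\ge1$ has
index $2g+3$. We also prove that every member is nondegenerate: its bounded
Jacobi fields all come from translations and from the rotation about its axis.
Both facts were known in genus one and, in higher genus, near the surface with a
planar middle end. As a consequence, every embedded minimal surface with the same
genus and three horizontal ends that is close to a Hoffman--Meeks surface belongs
to the family. No symmetry has to be assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study complete embedded minimal surfaces of finite total curvature in $\R^3$.
Two numbers describe the second variation of area of such a surface. The Morse
index counts the independent compactly supported variations that decrease area
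to second order, and the nullity counts the independent bounded Jacobi fields.
Both depend only on the Gauss map \cite{FC,MR}.

After the plane and the catenoid, the first embedded examples were Costa's torus
with three ends \cite{Co} and its analogues of every genus $g\geq 1$, due to
Hoffman and Meeks \cite{HM}. These Costa--Hoffman--Meeks surfaces have two
catenoidal ends and a planar middle end. Each of them lies in a family of
embedded surfaces
\[
M_{k,x},\qquad k=g+1,\quad 0<x\le1,
\]
constructed by Hoffman and Meeks and described in detail by Hoffman and Karcher
\cite{HK}. The Costa--Hoffman--Meeks surface is $M_{k,1}$. For $x<1$ the middle
end is catenoidal as well. We call the $M_{k,x}$ the \emph{Hoffman--Meeks
surfaces}.

Nayatani \cite{Na1,Na2} proved that $M_{k,1}$ has index $2g+3$ and nullity four
when $g\le37$, and Morabito \cite{Mo} removed the restriction on the genus. By
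continuity the same holds for $x$ close to $1$. For the rest of the family,
Choe's nodal domain argument \cite{Ch} and the estimate of Ejiri and Micallef
\cite{EM} place the index between $2g+1$ and $6g+5$. Its exact value was recorded
as unknown, already in genus one, by Chodosh, Ketover and Maximo
\cite[Appendix E]{CKM} and by Chodosh and Maximo \cite{CM}. Very recently
Matinpour \cite{Ma} settled the case of genus one. This leaves the question: does
the index change along the families of higher genus?

Our first main result shows that it does not.

\begin{teo}\label{thmA}
For every $k\ge2$ and every $x\in(0,1]$, the Hoffman--Meeks surface $M_{k,x}$,
of genus $g=k-1$, has Morse index $2g+3$.
\end{teo}

Mart\'in and Weber \cite{MW} proved that a complete embedded minimal surface of
finite total curvature with genus $g\geq 1$, three ends and at least $2g+2$
symmetries is a Hoffman--Meeks surface. Theorem \ref{thmA} therefore gives the
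index of every such surface.

When the ends of an embedded surface are horizontal, the translations and the
rotation about a vertical axis produce bounded Jacobi fields. We call the surface
\emph{nondegenerate} if these span all bounded Jacobi fields. This is the
hypothesis under which P\'erez and Ros \cite{PR} describe the moduli space, and it
is what gluing constructions such as \cite{HP} require of their building blocks.
Theorem \ref{thmA} is a consequence of our second main result.

\begin{teo}\label{thmB}
For every $k\ge2$ and every $x\in(0,1]$, the surface $M_{k,x}$ has nullity four.
In particular, it is nondegenerate.
\end{teo}

Let $\mathcal M(g,3)$ be the space of complete embedded minimal surfaces of finite
total curvature with genus $g$ and three horizontal ends, with the topology of
smooth convergence on compact sets. Theorem \ref{thmB} shows that no surface
without symmetries bifurcates from the Hoffman--Meeks family.

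\begin{coro}\label{corC}
Near each $M_{k,x}$ the space $\mathcal M(k-1,3)$ is a real analytic manifold of
dimension six, and all its points are Hoffman--Meeks surfaces, up to rigid motions
and scaling.
\end{coro}

We follow the scheme with which Toro Cardona, Granada-Palacio and Miranda
\cite{TGM} computed the index of the L\'opez Klein bottle, and which goes back to
Montiel and Ros \cite{MR} and Nayatani \cite{Na2}. The index of a family of
meromorphic functions cannot change while the nullity stays constant. The nullity
is governed by a residue problem and a period problem for meromorphic
differentials. One solves the residue problem in a basis adapted to the
symmetries, and then shows that the period problem has no unexpected solution at
any value of the parameter. Here the family is given by the Gauss maps of the
surfaces $M_{k,x}$. The index at $x=1$ is taken from the theorem of Nayatani and
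Morabito. What we prove is the statement about the nullity for $x<1$.

In \cite{TGM} the period matrix is diagonal, and six integrals have to be shown
not to vanish. Our period problem has $6g$ real unknowns. The rotational symmetry
splits it into blocks, most of them of size three and not diagonal. Their entries
involve hypergeometric functions with four different sets of parameters. Blocks
of this size do not occur in genus one, and at $x=1$ the same functions reduce to
values of the Gamma function.

We do not evaluate the determinants of these blocks. Instead, we show that
solutions of the period problem lie in the radical of a Hermitian form, and that
this form depends monotonically on two ratios of hypergeometric functions.
Replacing the ratios by elementary lower bounds gives an algebraic form which
still has two positive directions. One explicit negative direction then shows
that the block is nondegenerate. The estimates are uniform in $k$ and $x$, and all
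of them are done by hand.

Hermitian forms built from periods were used by Ejiri and Shoda \cite{ES} to study
the index of triply periodic minimal surfaces. For the smallest blocks we use
rational primitives and the closing equations of the surface, as Matinpour
\cite{Ma} does in genus one.

\medskip
\textbf{Structure of the paper.} Section \ref{sec:prelim} recalls the theorem of
Montiel and Ros and introduces the Hermitian form. In Section \ref{sec:HM} we
describe the surfaces, compute periods, and solve the closing equations. Section
\ref{sec:nullity} treats the residue and period problems. Theorems \ref{thmA} and
\ref{thmB} and Corollary \ref{corC} are proved in Section \ref{sec:proofs}.
Appendix \ref{app:hyper} contains the facts about hypergeometric integrals that we
need, and Appendix \ref{app:est} contains the algebraic estimates.

\section{Definitions and preliminary results}\label{sec:prelim}

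\subsection{Index and nullity of a meromorphic function}

Let $G$ be a nonconstant meromorphic function on a compact Riemann surface
$\Sigma$, and let $\phi:\Sigma\to\mathbb S^2$ be the corresponding map to the
sphere. We write $\ind(G)$ for the number of negative eigenvalues of
$-\Delta-|\nabla\phi|^2$ and $\nul(G)$ for the dimension of its kernel. Neither
depends on the conformal metric used. If $G$ is the extended Gauss map of a
complete minimal surface of finite total curvature, then $\ind(G)$ is the Morse
index of the surface \cite{FC}, and the kernel is its space of bounded Jacobi
fields \cite{MR}.

Assume that no pole of $G$ is a branch point. Let $\hat H(G)$ be the complex
vector space of meromorphic one-forms $\eta$ such that
\begin{itemize}
\item the quadratic differential $\eta\,dG/G$ is holomorphic, except for at most
simple poles at the branch points of $G$;
\item the one-form $\eta/G$ has no residues.
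\end{itemize}
The forms $\eta/G$, $\eta$ and $G\eta$ then have poles only at branch points, and
none of them has residues. Hence they define classes in $H^1(\Sigma,\C)$. Let
$H(G)\subset\hat H(G)$ be the real subspace on which
$\re\oint(G^{-1}-G,\,i(G^{-1}+G),\,2)\,\eta$ vanishes for all closed curves.
Equivalently,
\begin{equation}\label{eq:real}
[\eta/G]=\ol{[G\eta]},\qquad [\eta]=-\ol{[\eta]}.
\end{equation}
Determining $\hat H(G)$ is the \emph{residue problem}, and determining $H(G)$ is
the \emph{period problem}.

\begin{thm}[{Montiel--Ros \cite[Theorem 5]{MR}; see also \cite[Section 2.2]{TGM}}]
\label{thm:MR}
We have $\nul(G)=3+\dim_\R H(G)$.
\end{thm}

\subsection{The period form}

For $a,b\in H^1(\Sigma,\C)$ put $\langle a,b\rangle=i\int_\Sigma a\wedge\bar b$.
The \emph{period form} is the Hermitian form on $\hat H(G)$ given by
\[
\cP(\eta',\eta)=\langle[\eta'/G],[\eta/G]\rangle+2\langle[\eta'],[\eta]\rangle
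+\langle[G\eta'],[G\eta]\rangle .
\]

\begin{lem}\label{lem:radical}
If $\eta\in H(G)$, then $\cP(\eta',\eta)=0$ for every $\eta'\in\hat H(G)$.
\end{lem}

\begin{proof}
Put $\omega=\eta/G$ and $\omega'=\eta'/G$. By \eqref{eq:real},
\[
\cP(\eta',\eta)=i\int_\Sigma\Big([\omega']\wedge[G^2\omega]
-2[G\omega']\wedge[G\omega]+[G^2\omega']\wedge[\omega]\Big).
\]
By the reciprocity law for differentials without residues, this is a constant
multiple of the sum, over the branch points, of the residues of
\[
G^2\omega\int\omega'-2G\omega\int G\omega'+\omega\int G^2\omega'.
\]
These residues do not depend on the choice of local primitives. They also do not
change when a constant is added to $G$, keeping $\omega$ and $\omega'$ fixed. So
we may assume $G=y^n$ in a local coordinate $y$. Then $\omega$ and $\omega'$ are
$O(y^{-n})\,dy$, and the three primitives can be taken to be $O(y^{1-n})$, $O(y)$
and $O(y^{n+1})$. Each of the three terms is then holomorphic.
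\end{proof}

\section{The Hoffman--Meeks surfaces}\label{sec:HM}

Fix $k\ge2$ and $x\in(0,1]$, and set
\[
\mu=\frac1k,\qquad t=\frac{x^{-1}-x}2,\qquad \sigma=\frac{x^{-1}+x}2,\qquad
P(z)=(z-x)(z+x^{-1})=z^2+2tz-1 .
\]
Thus $t\ge0$ and $\sigma^2=1+t^2$. Let $\Sigma$ be the compact Riemann surface
\[
w^k=-\frac{P(z)}{2\sigma z}.
\]
It is a cyclic cover of the $z$-sphere, totally branched over $0$, $x$, $-x^{-1}$
and $\infty$, so it has genus $k-1$. Up to rigid motions and scaling, $M_{k,x}$
has Weierstrass data
\begin{equation}\label{eq:data}
G=\frac{\rho zw}{1+mz},\qquad dh=-\frac{(1+mz)\,dz}{P(z)},
\end{equation}
with ends over $x$, $-x^{-1}$ and $\infty$; see \cite[Theorem 3.3 and Section
4]{HK}, where $1/w$ is called $u$. The constants $m\in\R$ and $\rho>0$ are such
that the immersion is well defined, which requires
\begin{equation}\label{eq:closing}
[dh/G]=\ol{[G\,dh]}.
\end{equation}

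We use the following result for the surface with a planar middle end.

\begin{thm}[Nayatani \cite{Na1,Na2}, Morabito \cite{Mo}]\label{thm:NM}
For every $k\ge2$, the surface $M_{k,1}$ has index $2k+1$ and nullity four.
\end{thm}

\subsection{Symmetries and periods}

The surface $\Sigma$ has the symmetries
\[
\iota(z,w)=(z,e^{2\pi i\mu}w),\qquad \kappa(z,w)=(\bar z,\bar w).
\]
A form or class $c$ has \emph{type} $j\in\mathbb Z/k$ if
$\iota^*c=e^{2\pi ij\mu}c$. It is \emph{real} if $\kappa^*c=\bar c$. The function
$G$ has type $1$. Classes of different types are orthogonal for
$\langle\cdot,\cdot\rangle$, and the product of two real classes is a real number.
Classes of type $0$ vanish, because $\Sigma/\iota$ is a sphere. A form of nonzero
type has no residue at a fixed point of $\iota$.

For an integer $j$, consider the real form of type $j$
\[
\theta_j=-\frac{w^j\,dz}{P(z)} .
\]
We write $\equiv$ for equality modulo differentials of meromorphic functions. With
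$\gamma=j\mu$ we have
$d(z^nw^j)=-z^{n-1}\big(nP+\gamma(1+z^2)\big)\theta_j$. Taking $n=0,\pm1$ gives,
for $0<|j|<k$,
\begin{equation}\label{eq:relations}
z^{-1}\theta_j\equiv-z\theta_j,\qquad
(1+\gamma)z^{\pm2}\theta_j\equiv(1-\gamma-2tz)\theta_j .
\end{equation}
For $1\le j\le k-1$, a pair $(c_0,c_1)$ will stand for the class of
$(c_0+c_1z)\theta_j$.

Let $\Omega\subset\Sigma$ be the closed lift of the upper half-plane on which
$-\pi\mu\le\arg w\le0$. It has four sides. Those over $(0,x)$ and
$(-\infty,-x^{-1})$ are fixed by $\kappa$, and the other two are fixed by
$\iota^{-1}\kappa$. Let $s_+$ and $s_-$ be the sides over $[0,x]$ and
$[-x^{-1},0]$, oriented from left to right. For a class $c$ of type $j$, with
$\gamma=j\mu\in(0,1)$, define
\[
p_+(c)=\int_{s_+}c,\qquad p_-(c)=e^{i\pi\gamma}\int_{s_-}c,
\]
using any representative of type $j$ without poles on $s_\pm$. These numbers depend
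only on the class, since $(1-e^{2\pi i\gamma})\int_{s_\pm}c$ is a period over the
closed curve $s_\pm-\iota(s_\pm)$. The class $\bar c$ has type $k-j$, and
\begin{equation}\label{eq:conj}
p_\pm(\bar c)=\pm\ol{p_\pm(c)} .
\end{equation}

The following lemma is proved in Appendix \ref{app:hyper}.

\begin{lem}\label{lem:hyper}
Let $\gamma=j\mu\in(0,1)$. There are positive numbers $I_+,I_-,U,V$, depending
analytically on $x$ and unchanged when $\gamma$ is replaced by $1-\gamma$, such
that
\[
p_+(c_0,c_1)=I_+\Big(c_0+\frac{(1-\gamma)c_1}U\Big),\qquad
p_-(c_0,c_1)=I_-\Big(c_0-\frac{(1-\gamma)c_1}V\Big).
\]
They satisfy
\begin{equation}\label{eq:legendre}
I_+I_-\Big(\frac1U+\frac1V\Big)=\frac{\pi}{2\sigma\gamma(1-\gamma)\sin\pi\gamma}
\end{equation}
and
\begin{equation}\label{eq:UV}
\frac1x\le U\le\frac{1+\gamma/2}{x},\qquad V\ge x,\qquad
\Big(1-\frac\gamma2\Big)t\le\frac{U-V}2\le t,\qquad
\sigma\le\frac{U+V}2\le\Big(1+\frac\gamma2\Big)\sigma .
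\end{equation}
\end{lem}

In particular, the class $(c_0,c_1)$ vanishes only if $c_0=c_1=0$.

\begin{prop}\label{prop:h}
Let $\gamma=j\mu\in(0,1)$ and let $c=(c_0,c_1)$ be a class of type $j$ with
$c_0,c_1\in\R$. Then $\langle c,c\rangle=\frac{2\pi k}{\sigma}h_\gamma(c)$, where
\[
h_\gamma(c)=\frac{\big(Uc_0+(1-\gamma)c_1\big)\big(Vc_0-(1-\gamma)c_1\big)}
{\gamma(1-\gamma)(U+V)} .
\]
Moreover,
\begin{equation}\label{eq:q}
2\sigma h_\gamma(c)\ \ge\ q_\gamma(c):=
\frac{\sigma^2c_0^2-\big(tc_0+(1-\gamma)c_1\big)^2}{\gamma(1-\gamma)} .
\end{equation}
\end{prop}

\begin{proof}
By averaging, represent $c$ by a smooth closed form that is real and of type $j$.
Along the sides of $\Omega$ it takes values alternately in $\R$ and in
$e^{-i\pi\gamma}\R$. A primitive on $\Omega$ therefore maps the four sides into
the four lines bounding a parallelogram, two of whose consecutive edges are
$e^{-i\pi\gamma}p_-(c)$ and $p_+(c)$. By Stokes' theorem,
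$i\int_\Omega c\wedge\bar c$ is twice the signed area of this parallelogram, that
is, $2p_+(c)p_-(c)\sin\pi\gamma$. The $2k$ images of $\Omega$ under the
symmetries tile $\Sigma$ and contribute equally. Hence
$\langle c,c\rangle=4k\,p_+(c)p_-(c)\sin\pi\gamma$, and the formula follows from
Lemma \ref{lem:hyper}.

Now regard $U$ and $V$ as independent positive variables, and put
$b=(1-\gamma)c_1$. Then
\[
\frac{\partial h_\gamma}{\partial U}=\frac{(Vc_0-b)^2}{\gamma(1-\gamma)(U+V)^2}\ge0,
\qquad
\frac{\partial h_\gamma}{\partial V}=\frac{(Uc_0+b)^2}{\gamma(1-\gamma)(U+V)^2}\ge0 .
\]
By \eqref{eq:UV}, $h_\gamma(c)$ is at least its value at $(U,V)=(x^{-1},x)$, which
is $q_\gamma(c)/(2\sigma)$.
\end{proof}

\subsection{The closing equations}\label{sub:closing}

In this subsection $I_\pm$, $U$ and $V$ are taken at $\gamma=\mu$. Put
\begin{gather*}
T_+=\frac{1-\mu}U,\qquad T_-=-\frac{1-\mu}V,\qquad r=\rho^2,\\
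D=1-2tm-m^2,\qquad N=t+2m-tm^2,\qquad \delta=\frac D{1-\mu},\qquad
K=\frac{2\sigma^2}{1-\mu}-D .
\end{gather*}

\begin{lem}\label{lem:periods}
We have $p_\pm(G\,dh)=\rho I_\pm T_\pm$, $p_\pm(G\,dh/z)=\rho I_\pm$, and
\[
p_\pm\Big(\frac{dh}G\Big)=\frac{I_\pm(D-NT_\pm)}{\rho\sigma},\qquad
p_\pm\Big(\frac{dh}{zG}\Big)=\frac{I_\pm(N-KT_\pm)}{\rho\sigma}.
\]
\end{lem}

\begin{proof}
The first two formulas hold because $G\,dh=\rho z\theta_1$. Next, we have
$2\sigma\theta_{k-1}=(z^{-1}-z-2t)\theta_{-1}$, so \eqref{eq:relations} with $j=-1$
gives
\[
\sigma\theta_{k-1}\equiv-(z+t)\theta_{-1},\qquad
\sigma z\theta_{k-1}\equiv\frac\mu{1-\mu}(tz-1)\theta_{-1}.
\]
By the symmetry $\gamma\leftrightarrow1-\gamma$ in Lemma \ref{lem:hyper},
$p_\pm(\theta_{k-1})=I_\pm$ and
$p_\pm(z\theta_{k-1})=\frac{\mu}{1-\mu}I_\pm T_\pm$. Solving these linear
equations, we find
\[
p_\pm(\theta_{-1})=-\frac{I_\pm(t+T_\pm)}\sigma,\qquad
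p_\pm(z\theta_{-1})=\frac{I_\pm(tT_\pm-1)}\sigma .
\]
It remains to substitute these values in
\begin{align*}
\rho\,\frac{dh}G&=\frac{(1+mz)^2}z\,\theta_{-1}
\equiv\big(2m-(1-m^2)z\big)\theta_{-1},\\
\rho\,\frac{dh}{zG}&=\frac{(1+mz)^2}{z^2}\,\theta_{-1}
\equiv\Big(\frac{1+\mu-2tz}{1-\mu}+m^2-2mz\Big)\theta_{-1}.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:closing}
The constants $m$ and $\rho$ are determined by $x$ and depend analytically on it.
We have $m=0$ if $x=1$, and $0<m<x$ if $x<1$. Moreover,
\begin{gather}
\delta U=r\sigma+N,\qquad \delta V=r\sigma-N,\label{eq:cl}\\
0\le2m\sigma^2\le\mu\delta t,\qquad
\delta\le r\le\Big(1+\frac\mu2\Big)\delta,\label{eq:mr}\\
\sigma^2(\delta-1)\ge\mu\delta\Big(1-\frac{\mu\delta}4\Big),\qquad
1\le\delta\le\frac1{1-\mu},\qquad 2tm+m^2\le\mu .\label{eq:delta}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{eq:conj} and Lemma \ref{lem:periods}, equation \eqref{eq:closing} gives
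\begin{equation}\label{eq:cl2}
D-NT_\pm=\pm r\sigma T_\pm ,
\end{equation}
which is \eqref{eq:cl}. Adding the two equations in \eqref{eq:cl} gives
$r\sigma=\delta(U+V)/2$. Hence $\delta>0$, and the bounds on $r$ follow from
\eqref{eq:UV}. Subtracting them and using $N-tD=2m\sigma^2$, we obtain
\begin{equation}\label{eq:m}
\frac{2m\sigma^2}\delta=\frac{U-V}2-(1-\mu)t\ \in\ \Big[\frac{\mu t}2,\ \mu t\Big].
\end{equation}
So $m\ge0$, with equality only for $t=0$. Since $D=(x-m)(m+x^{-1})$ is positive,
$m<x$. The function $m\mapsto m/D$ has positive derivative $(1+m^2)/D^2$ on
$[0,x)$. Therefore \eqref{eq:m} determines $m$, and then $r$, analytically in $x$.

As $m\ge0$ we have $D\le1$, so $\delta\le1/(1-\mu)$ and $\mu\delta\le1$. By
\eqref{eq:m},
\[
1-(1-\mu)\delta=2tm+m^2\le\mu\delta\Big(1-\frac1{\sigma^2}\Big)
+\frac{\mu^2\delta^2}{4\sigma^2}.
\]
This is the first inequality in \eqref{eq:delta}. It implies $\delta\ge1$, which
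is equivalent to $2tm+m^2\le\mu$.
\end{proof}

\section{On the nullity of the Gauss maps}\label{sec:nullity}

Throughout this section $x<1$, so that $0<m<x$. Our aim is to prove that
$\dim_\R H(G)\le1$.

Let $O$ be the point over $z=0$. The function $G$ has a zero of order $k-1$ at $O$
and simple zeros over $x$ and $-x^{-1}$. Its poles lie over $\infty$ and $-1/m$,
and they are simple. We have
\[
\frac{dG}G=\frac{C(z)\,dz}{z(1+mz)P(z)},\qquad C(z)=P(z)+\mu(1+z^2)(1+mz).
\]
The cubic $C$ is negative near $-\infty$ and at $0$, and it is positive at $-1/m$,
$-x^{-1}$ and $x$. So it has three simple real roots, different from these four
points. The branch points of $G$ are the $3k$ points over the roots of $C$, each
of branch order one, together with $O$ if $k\ge3$. In particular Theorem
\ref{thm:MR} applies.

\subsection{The residue problem}

The space $\hat H(G)$ consists of the meromorphic one-forms $\eta$ such that:
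\begin{enumerate}
\item[(R1)] the poles of $\eta$ lie over the roots of $C$, have order at most two,
and have no residues;
\item[(R2)] $\eta$ vanishes at the points over $x$, $-x^{-1}$, $\infty$ and $-1/m$;
\item[(R3)] $\eta/G$ has no residue at $O$.
\end{enumerate}
For (R1), note that $dG$ vanishes over the roots of $C$, so that $\eta$, $\eta/G$
and $G\eta$ have proportional residues there. The conditions are invariant under
$\iota$. Thus $\hat H(G)=\bigoplus_{j=0}^{k-1}\hat H_j$, where $\hat H_j$ consists
of the forms of type $j$, and this decomposition is orthogonal for $\cP$.

To produce solutions we use the operator
\[
\cD\theta=d\Big(\frac{\theta}{dG/G}\Big).
\]
If $\theta$ is holomorphic over the roots of $C$, then $\cD\theta$ has at most
double poles there, without residues. In a coordinate $y$ with $G=y^\ell$, and
globally, we have respectively
\begin{equation}\label{eq:D}
\cD\Big(y^n\frac{dy}y\Big)=\frac n\ell\,y^n\frac{dy}y,\qquad\qquad
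G^n\cD\theta\equiv-nG^n\theta .
\end{equation}
For $1\le j\le k-1$ put
\[
\alpha=j\mu,\qquad A=\alpha+\mu,\qquad B=\alpha-\mu,\qquad
\vartheta=(1+mz)\theta_j,
\]
and define three real forms of type $j$:
\[
\eta_1=\theta_j+\cD\theta_j,\qquad
\eta_2=\alpha\vartheta-\mu\,\cD\vartheta,\qquad
\eta_3=-\alpha\,\frac\vartheta z-(1-\mu)\,\cD\Big(\frac\vartheta z\Big).
\]
By \eqref{eq:D},
\[
G^n\eta_1\equiv(1-n)G^n\theta_j,\qquad
G^n\eta_2\equiv(\alpha+n\mu)G^n\vartheta,\qquad
G^n\eta_3\equiv\big(n(1-\mu)-\alpha\big)G^n\vartheta/z .
\]
Write $c^-=\rho[\eta/G]$, $c^0=[\eta]$ and $c^+=\rho^{-1}[G\eta]$. These classes
have types $j-1$, $j$ and $j+1$. Using \eqref{eq:relations} we obtain the table
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
 & c^- & c^0 & c^+\\ \hline
\eta_1 & (2m,\,-2) & (1,\,0) & (0,\,0)\\
\eta_2 & B\,(2m,\ m^2-1) & \alpha\,(1,\,m) & (0,\,A)\\
\eta_3 & \big(B-1-m^2(1+B),\ 2t+2m(1+B)\big) & \alpha\,(-m,\,1) & (1-A,\,0)
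\end{array}
\end{equation}
When $j=k-1$ the last column has type $0$ and is to be read as zero. When $j=1$
only the second row will be used. It is convenient to introduce
$\tilde\eta_2=\eta_2-\alpha\eta_1$ and $\tilde\eta_3=\eta_3+m\alpha\eta_1$, for
which
\begin{equation}\label{eq:table2}
\begin{array}{c|c|c|c}
 & c^- & c^0 & c^+\\ \hline
\tilde\eta_2 & (-2m\mu,\ A+Bm^2) & (0,\,\alpha m) & (0,\,A)\\
\tilde\eta_3 & \big(B-1-m^2(1-A),\ 2t+2m(1-\mu)\big) & (0,\,\alpha) & (1-A,\,0)
\end{array}
\end{equation}

\begin{prop}\label{prop:residue}
\leavevmode
\begin{enumerate}
\item[(a)] Every element of $\hat H_0$ has the form $\cD\big((a+b/z)\,dh\big)$ with
$a,b\in\C$.
\item[(b)] Every element of $\hat H_1$ is a multiple of $\eta_2$.
\item[(c)] For $2\le j\le k-1$, the forms $\eta_1,\eta_2,\eta_3$ are a basis of
$\hat H_j$. An element of $\hat H_j$ with $c^-=c^0=c^+=0$ is zero.
\end{enumerate}
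\end{prop}

\begin{proof}
(a) A form $\eta\in\hat H_0$ descends to the $z$-sphere. By (R1) it is the
differential of a rational function with at most simple poles, at the roots of
$C$. Normalize this function to vanish at $-1/m$. By (R2) the zero is at least
double, so the function is $-(1+mz)^2(az+b)/C$ for some $a,b$. This is the
quotient of $(a+b/z)\,dh$ by $dG/G$.

(b) If $\eta\in\hat H_1$, then $\eta/G$ has type $0$ and descends to the
$z$-sphere. At $O$ it has a pole of order at most $k-1$ and no residue. The order
of an invariant form at $O$ is congruent to $-1$ modulo $k$, so $\eta/G$ is
holomorphic there. Hence it is again the differential of a rational function with
at most simple poles, at the roots of $C$. It has a double zero at $-1/m$, so it is
a multiple of $d\big((1+mz)^3/C\big)$. On the other hand, for $j=1$ we have
$\eta_2/G=-\mu\,d(\vartheta/dG)$ and $\vartheta/dG=-(1+mz)^3/(\rho C)$.

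(c) At the zeros and poles of $G$, write $G=y^\ell$ and expand $\theta_j$ in the
forms $y^n\,dy/y$. The values of $\ell$ and of the lowest exponent $n$ are
\[
\begin{array}{c|cccc}
z & x,\ -x^{-1} & 0 & \infty & -1/m\\ \hline
\ell & 1 & k-1 & -1 & -1\\
n & j & k-j & k-j & 1
\end{array}
\]
At the fixed points of $\iota$, the exponents occurring in a form of type $j$
differ by multiples of $k$.

Let $\eta\in\hat H_j$ and write $\eta=f(z)\vartheta$. By (R1), (R2) and the values
above, $f$ is a rational function which vanishes at $\infty$ and has at most double
poles, at the roots of $C$. If its three coefficients of order $-2$ vanish, then
(R1) leaves $f$ without poles, so $f=0$. Hence $\dim\hat H_j\le3$.

We check that $\eta_1,\eta_2,\eta_3\in\hat H_j$. We need $n\ge1$ at $O$, and
$n\ge2$ at the other zeros and poles of $G$. By \eqref{eq:D}, $\cD$ creates no new
exponents. Suppose first that $j\le k-2$. There are then only three inadmissible
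terms:
\begin{itemize}
\item the term $n=1$ of $\theta_j$ over $-1/m$, which is multiplied in $\eta_1$ by
$1-1=0$;
\item the term $n=-j$ of $\vartheta$ over $\infty$, which is multiplied in $\eta_2$
by $\alpha-\mu j=0$;
\item the term $n=-j$ of $\vartheta/z$ at $O$, which is multiplied in $\eta_3$ by
$-\alpha+(1-\mu)j/(k-1)=0$.
\end{itemize}
If $j=k-1$, we must also exclude a term $n=1$ over $\infty$. In that case
$G\eta_i$ descends to the sphere, and such a term would give it exactly one nonzero
residue, which is impossible. Condition (R3) holds because $\eta_i/G$ has nonzero
type.

Finally, suppose that a combination of $\eta_1,\tilde\eta_2,\tilde\eta_3$ has
$c^-=c^0=c^+=0$. The equation $c^0=0$ makes it a multiple of
$\tilde\eta_2-m\tilde\eta_3$. If $j\le k-2$, the second entry of $c^+$ for this
form is $A\ne0$. If $j=k-1$, then $A=1$ and $B=1-2\mu$, and the second entry of
$c^-$ is $D\ne0$. So the combination is trivial, which proves (c).
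\end{proof}

\subsection{The period problem}

We begin with type $0$, where the rotation about the vertical axis gives a
solution.

\begin{prop}\label{prop:type0}
If $\eta=\cD\big((a+b/z)\,dh\big)$ satisfies \eqref{eq:real}, then $b=0$ and
$a\in i\R$.
\end{prop}

\begin{proof}
We use the notation of Section \ref{sub:closing}. Let $\theta=(a+b/z)\,dh$. By
\eqref{eq:D}, the first equation in \eqref{eq:real} reads
$[\theta/G]=-\ol{[G\theta]}$. By Lemma \ref{lem:periods}, \eqref{eq:conj} and
\eqref{eq:cl2}, it gives
\[
\pm r\sigma T_\pm\,(a+\bar a)+b\,(N-KT_\pm)\pm r\sigma\,\bar b=0 .
\]
Subtracting the imaginary parts of these two equations, we get
\[
\big(K(T_+-T_-)+2r\sigma\big)\operatorname{Im}b=0 .
\]
Since $K>0$ and $T_+>T_-$, the number $b$ is real. Now divide the equations by
$\pm T_\pm$ and use \eqref{eq:cl}:
\[
2r\sigma\re a+b\Big(\frac{\delta U^2}{1-\mu}-K\Big)=0,\qquad
2r\sigma\re a-b\Big(\frac{\delta V^2}{1-\mu}-K\Big)=0 .
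\]
This system has only the zero solution provided that
\[
\Delta:=\delta\,\frac{U^2+V^2}2-(1-\mu)K
=\delta\Big(\frac{U^2+V^2}2+(1-\mu)^2\Big)-2\sigma^2
\]
is nonzero. By \eqref{eq:UV}, $(U^2+V^2)/2\ge2\sigma^2-1$. Together with
\eqref{eq:delta} this yields
\[
\Delta\ge2\sigma^2(\delta-1)-\delta(2\mu-\mu^2)
\ge\mu^2\delta\Big(1-\frac\delta2\Big).
\]
The right-hand side is positive, because $m>0$ gives $\delta<1/(1-\mu)\le2$.
\end{proof}

For the other types we use the period form. It has a real matrix in the basis of
Proposition \ref{prop:residue}. By Proposition \ref{prop:h}, on real elements of
$\hat H_j$,
\begin{equation}\label{eq:PQ}
\begin{split}
\frac{\sigma^2}{\pi k}\,\cP(\eta,\eta)
&=2\sigma\big(r^{-1}h_B(c^-)+2h_\alpha(c^0)+r\,h_A(c^+)\big)\\
&\ge r^{-1}q_B(c^-)+2q_\alpha(c^0)+r\,q_A(c^+)=:\cQ(\eta).
\end{split}
\end{equation}
Terms of type $0$ are omitted. The quadratic form $\cQ$ is algebraic in $t$, $m$,
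$r$, $\alpha$ and $\mu$. We write $\cQ(\cdot,\cdot)$ for its polarization. The next
lemma is proved in Appendix \ref{app:est}.

\begin{lem}\label{lem:est}
If $1\le j\le k/2$, then $\cQ(\eta_2)>2\alpha^2/(1-\alpha)$. If $2\le j\le k/2$,
then the form $\zeta=\tilde\eta_3-(t/A)\,\tilde\eta_2$ satisfies
\[
\cQ(\zeta)\ge2(1-\alpha)\sigma^2,\qquad |\cQ(\eta_2,\zeta)|\le2\alpha\sigma .
\]
\end{lem}

\begin{prop}\label{prop:nondeg}
For $1\le j\le k/2$, the period form is nondegenerate on $\hat H_j$.
\end{prop}

\begin{proof}
For $j=1$ this follows from Proposition \ref{prop:residue}(b), \eqref{eq:PQ} and
$\cQ(\eta_2)>0$.

Let $j\ge2$. By Lemma \ref{lem:est},
\[
\cQ(\eta_2)\,\cQ(\zeta)>4\alpha^2\sigma^2\ge\cQ(\eta_2,\zeta)^2 .
\]
So $\cQ$, and hence $\cP$, is positive definite on the plane spanned by $\eta_2$
and $\zeta$. Since $\hat H_j$ has dimension three, it suffices to show that
$\cP(\tilde\eta_2,\tilde\eta_2)<0$.

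By \eqref{eq:table2}, the classes $c^0$ and $c^+$ of $\tilde\eta_2$ have the form
$(0,c_1)$ with $c_1\ne0$, so $h_\alpha(c^0)$ and $h_A(c^+)$ are negative. For
$c^-=(-2m\mu,A+Bm^2)$, the second factor in the numerator of $h_B$ is negative. The
first factor is
\[
(1-B)(A+Bm^2)-2m\mu\,U,
\]
where $U$ is taken at $\gamma=B$. We have $\mu\le\frac14$, $A\ge3\mu$ and
$B\le\frac12$. By \eqref{eq:UV}, $U\le5/(4x)$. By \eqref{eq:mr} and
\eqref{eq:delta}, $\mu\delta\le\frac13$ and $m\le1/(6\sigma)\le x/3$. So the first
factor is at least $\frac32\mu-\frac56\mu>0$. Thus $h_B(c^-)<0$ as well.
\end{proof}

\begin{thm}\label{thm:H}
For $0<x<1$ we have $\dim_\R H(G)\le1$.
\end{thm}

\begin{proof}
Let $\eta\in H(G)$, and let $\eta^{(j)}\in\hat H_j$ be its components. By Lemma
\ref{lem:radical} and the orthogonality of the types, each $\eta^{(j)}$ lies in the
radical of $\cP$ on $\hat H_j$. Proposition \ref{prop:nondeg} gives $\eta^{(j)}=0$
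for $1\le j\le k/2$.

Complex conjugation exchanges the types $j$ and $-j$. So \eqref{eq:real} splits
into the equations
\[
[\eta^{(-j)}/G]=\ol{[G\eta^{(j)}]},\qquad
[\eta^{(-j)}]=-\ol{[\eta^{(j)}]},\qquad j\in\mathbb Z/k .
\]
It follows that $c^-=c^0=c^+=0$ for each $\eta^{(j)}$ with $k/2<j\le k-1$. These
components vanish by Proposition \ref{prop:residue}(c). Hence $\eta=\eta^{(0)}$,
and Propositions \ref{prop:residue}(a) and \ref{prop:type0} show that $\eta$ is a
real multiple of $i\,\cD(dh)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $x=1$ the nullity is four by Theorem \ref{thm:NM}. For $x<1$ it is at most four
by Theorems \ref{thm:MR} and \ref{thm:H}. The three translations and the rotation
about the vertical axis give bounded Jacobi fields, because the ends are
horizontal. These fields are linearly independent, since $M_{k,x}$ is not invariant
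under any one-parameter group of rigid motions. Hence they span the space of
bounded Jacobi fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix $k$. The four branch values of the cover $\Sigma\to\ol\C$ remain distinct for
$x\in(0,1]$, so the Riemann surfaces $\Sigma$ form a smooth family. By Proposition
\ref{prop:closing}, their Gauss maps also depend smoothly on $x$ as maps to the
sphere. This includes the value $x=1$, at which the poles over $-1/m$ reach the
middle end. Indeed, near that end $1/w$ is a local coordinate and
$1/G=(m+1/z)/(\rho w)$.

Choose a smooth family of conformal metrics. The eigenvalues of
$-\Delta-|\nabla\phi|^2$ are then continuous in $x$. So $\ind(G)$ is lower
semicontinuous and $\ind(G)+\nul(G)$ is upper semicontinuous. By Theorem
\ref{thmB} they differ by the constant $4$. Therefore the index is constant on
$(0,1]$, and by Theorem \ref{thm:NM} it equals $2k+1=2g+3$.
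\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
P\'erez and Ros \cite{PR} proved that the space of complete embedded minimal
surfaces of finite total curvature, with given genus and $n$ horizontal ends, is a
real analytic manifold of dimension $n+3$ near each nondegenerate surface. With
Theorem \ref{thmB}, this gives the first assertion.

Extend the family continuously to $x>1$ by setting $m(1/x)=-m(x)$ and
$\rho(1/x)=\rho(x)$ in \eqref{eq:data}. The substitution $z\mapsto-z$ shows that
$M_{k,1/x}$ is congruent to $M_{k,x}$. Translations, rotations about the vertical
axis, dilations and the parameter $x$ now define a continuous map from a
six-dimensional manifold to $\mathcal M(k-1,3)$.

This map is locally injective. Indeed, the rotation $\iota$ is determined by the
surface. The cross ratio of the images of $O$ and of the three ends, ordered by
height, in $\Sigma/\iota$ recovers $x$. The similarity is then determined up to the
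finite symmetry group of $M_{k,x}$. By invariance of domain, the image of the map
is open.
\end{proof}

\appendix

\section{Auxiliary computations with hypergeometric integrals}\label{app:hyper}

\begin{proof}[Proof of Lemma \ref{lem:hyper}]
Put $\lambda=\gamma(1-\gamma)$ and $\xi=x^2/(1+x^2)$. Then
\[
x=2\sigma\xi,\qquad x^{-1}=2\sigma(1-\xi),\qquad 0<\xi\le\tfrac12 .
\]
Consider the hypergeometric series
\[
F_1(y)={}_2F_1(\gamma,1-\gamma;1;y)=\sum_{n\ge0}a_ny^n,\qquad
F_2(y)={}_2F_1(\gamma,1-\gamma;2;y)=\sum_{n\ge0}\frac{a_n}{n+1}\,y^n .
\]
Here $a_0=1$ and $(n+1)^2a_{n+1}=\big(n(n+1)+\lambda\big)a_n$. Both series depend
on $\gamma$ only through $\lambda$. Comparing coefficients gives
\begin{equation}\label{eq:F}
(yF_2)'=F_1,\qquad (1-y)F_1'=\lambda F_2 .
\end{equation}

\emph{The periods.} On $s_+$ substitute $z=xy$. Then
\[
\theta_j=x(1+x^2)^{-\gamma}\,y^{-\gamma}(1-y)^{\gamma-1}(1+x^2y)^{\gamma-1}\,dy .
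\]
Euler's integral and Pfaff's transformation give
\[
p_+(\theta_j)=\frac{\pi F_1(\xi)}{2\sigma\sin\pi\gamma},\qquad
p_+(z\theta_j)=\frac{\pi(1-\gamma)\,xF_2(\xi)}{2\sigma\sin\pi\gamma}.
\]
On $s_-$ we have $e^{i\pi\gamma}\theta_j=|w|^j\,dz/|P|$. The substitution
$z=-y/x$ leads to the same integrals with $x$ replaced by $x^{-1}$, hence with
$\xi$ replaced by $1-\xi$, and with the opposite sign for $z\theta_j$. So the
formulas for $p_\pm$ hold with
\[
I_+=\frac{\pi F_1(\xi)}{2\sigma\sin\pi\gamma},\qquad
I_-=\frac{\pi F_1(1-\xi)}{2\sigma\sin\pi\gamma},\qquad
U=\frac{F_1(\xi)}{xF_2(\xi)},\qquad V=\frac{xF_1(1-\xi)}{F_2(1-\xi)} .
\]

\emph{The identity \eqref{eq:legendre}.} We have
\[
I_+I_-\Big(\frac1U+\frac1V\Big)=\frac{\pi^2}{2\sigma\sin^2\pi\gamma}
\Big(\xi F_2(\xi)F_1(1-\xi)+(1-\xi)F_2(1-\xi)F_1(\xi)\Big).
\]
By \eqref{eq:F}, the expression in parentheses has zero derivative in $\xi$. Its
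limit as $\xi\to0$ is $F_2(1)=\sin(\pi\gamma)/(\pi\lambda)$, by Gauss's formula.

\emph{The inequalities \eqref{eq:UV}.} Let $\Psi=F_2'/F_2$, which is positive.
Since $F_1=F_2+yF_2'$,
\begin{equation}\label{eq:Psi}
U=\frac1x+\frac{\Psi(\xi)}{2\sigma},\qquad V=x+\frac{\Psi(1-\xi)}{2\sigma}.
\end{equation}
The ratio of the $n$-th coefficients of $F_2'$ and $F_2$ is
$\big(n(n+1)+\lambda\big)/(n+2)$, which increases with $n$. The value $\Psi(y)$ is
the mean of this sequence with weights $a_ny^n/(n+1)$. Therefore $\Psi$ is
increasing.

For $n\ge1$,
\[
na_n=\gamma\prod_{i=1}^{n-1}\Big(1+\frac\gamma i\Big)
\prod_{i=1}^{n}\Big(1-\frac\gamma i\Big)\le\gamma .
\]
So the $n$-th coefficient of $F_2'$ is at most $\gamma/(n+2)$. As $F_2\ge1$, it
follows that
\[
\Psi(y)\le\frac\gamma{2(1-y)},\qquad 0\le\Psi'(y)\le F_2''(y)\le\frac\gamma{1-y}.
\]
Consequently $\Psi(\xi)/(2\sigma)\le\gamma x/2$, and
\[
\Psi(\xi)+\Psi(1-\xi)\le\frac\gamma{2\xi(1-\xi)}=2\gamma\sigma^2,\qquad
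0\le\Psi(1-\xi)-\Psi(\xi)\le\gamma\log\frac1{x^2}\le2\gamma t .
\]
Substituting these bounds in \eqref{eq:Psi} gives \eqref{eq:UV}.
\end{proof}

\section{Explicit estimates}\label{app:est}

In this appendix we prove Lemma \ref{lem:est}. Put $p=2tm$ and $\beta=1-B$. Recall
from Proposition \ref{prop:closing} that
\begin{equation}\label{eq:recall}
pt+2m=2m\sigma^2\le\mu\delta t,\qquad p+m^2=1-D\le\mu,\qquad
1\le\delta\le r\le\Big(1+\frac\mu2\Big)\delta .
\end{equation}

\subsection{The value of $\cQ(\eta_2)$}

Let $1\le j\le k/2$. By \eqref{eq:table} and \eqref{eq:q},
\[
\cQ(\eta_2)=\frac Br\Big(\frac{4m^2}\beta+2p(1-m^2)-\beta(1-m^2)^2\Big)
+2\alpha\Big(\frac1{1-\alpha}-p-(1-\alpha)m^2\Big)-rA(1-A).
\]
This also holds when $B=0$ or $A=1$, since the omitted terms then vanish. Hence
\[
\cQ(\eta_2)\ge\frac{2\alpha^2}{1-\alpha}+2\alpha D-rA(1-A)-\frac{B(1-B)}r .
\]
Now use $D=(1-\mu)\delta$, $r\le(1+\mu/2)\delta$ and $1/r\le\delta$. We get
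\begin{align*}
\cQ(\eta_2)-\frac{2\alpha^2}{1-\alpha}
&\ge\delta\Big(2\alpha(1-\mu)-A(1-A)-\frac{\mu A}2-B(1-B)\Big)\\
&=\delta\Big(2\alpha^2-\frac52\alpha\mu+\frac32\mu^2\Big)>0 .
\end{align*}

\subsection{The value of $\cQ(\zeta)$}

From now on $2\le j\le k/2$. Then
\[
\mu\le\tfrac14,\qquad 2\mu\le\alpha\le\tfrac12,\qquad 3\mu\le A\le\tfrac34,\qquad
B\ge\mu,\qquad \beta\ge\tfrac12+\mu,\qquad
\mu\delta\le\frac\mu{1-\mu}\le\tfrac13 .
\]
Since $t\le\sigma^2/2$, \eqref{eq:recall} gives $m\le\mu\delta/4$. Thus
$m^2\le\mu/36$.

By \eqref{eq:table2}, the classes of $\zeta$ are
\[
c^-=(\nu-\beta,\ t+m\epsilon),\qquad c^0=(0,\ \alpha\chi),\qquad c^+=(1-A,\ -t),
\]
where
\[
\nu=\frac{\mu p}A-m^2(1-A),\qquad \epsilon=2(1-\mu)-\frac{Bp}{2A},\qquad
\chi=1-\frac p{2A}.
\]
These numbers satisfy
\[
-m^2\le\nu\le\frac p3\le\frac\mu3,\qquad
0<2-2\mu-\frac p2\le\epsilon\le2,\qquad 0<\chi\le1 .
\]
By \eqref{eq:q},
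\[
q_A(c^+)=\frac{1-A}A\,\sigma^2,\qquad q_\alpha(c^0)\ge-\alpha(1-\alpha),\qquad
q_B(c^-)=\frac{\sigma^2(\beta-\nu)^2-(t\nu+\beta m\epsilon)^2}{B\beta}.
\]
As $\mu\le\beta/3$, we have $\beta-\nu\ge\frac89\beta$. Also
\[
|t\nu+\beta m\epsilon|\le pt+2m\le\mu\delta\sigma\le\frac49\,\beta\sigma ,
\]
because $\mu/\big((1-\mu)(\frac12+\mu)\big)\le\frac49$ for $\mu\le\frac14$.
Therefore
\[
q_B(c^-)\ge\frac{48}{81}\,\frac\beta B\,\sigma^2
\ge\frac9{16}\,\frac{1-B}B\,\sigma^2 .
\]
Since $\alpha\le\frac12$,
\[
\frac{(1-A)(1-B)}{AB}=\frac{(1-\alpha)^2-\mu^2}{\alpha^2-\mu^2}
\ge\frac{(1-\alpha)^2}{\alpha^2}.
\]
By the inequality between the arithmetic and geometric means,
\begin{align*}
\cQ(\zeta)&\ge\sigma^2\Big(r\,\frac{1-A}A+\frac9{16r}\,\frac{1-B}B\Big)
-2\alpha(1-\alpha)\\
&\ge(1-\alpha)\Big(\frac{3\sigma^2}{2\alpha}-2\alpha\Big)
\ge2(1-\alpha)\sigma^2 .
\end{align*}

\subsection{The mixed term}

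We polarize \eqref{eq:q} and pair the classes of $\eta_2$ with those of $\zeta$.
The pairing of the classes $c^+$ is zero. The pairing of the classes $c^0$ is
$-\alpha\chi\big(t+(1-\alpha)m\big)$. The pairing of the classes $c^-$ is $-X$,
where
\begin{align*}
X&=\frac1\beta\Big(2m\sigma^2(\beta-\nu)
+\big(p-\beta(1-m^2)\big)(t\nu+\beta m\epsilon)\Big)\\
&=pt+2m-\frac{2m\nu}\beta+pm\epsilon-(1-m^2)(t\nu+\beta m\epsilon).
\end{align*}
Using $1-\mu/A=\alpha/A$ and $m^2t=mp/2$, we can write
\[
X=\frac\alpha A\,pt+mW,\qquad
W=2-(1-m^2)\beta\epsilon+p\epsilon+\frac p2(1-A+\nu)-\frac{2\nu}\beta .
\]
Note that $0<1-A+\nu\le1$ and $2-2\alpha-p/2\le\beta\epsilon\le2\beta$. Hence
\[
0<2B-\frac{4\mu}3\le W\le2\alpha+3p+6m^2\le2\alpha+3\mu+\frac\mu{12}\le4\alpha .
\]
Since $r\ge1$, we conclude that
\begin{align*}
0\le-\cQ(\eta_2,\zeta)&=2\alpha\chi\big(t+(1-\alpha)m\big)+\frac Xr\\
&\le\Big(2\alpha t-\frac\alpha A\,pt+2\alpha m\Big)
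+\Big(\frac\alpha A\,pt+4\alpha m\Big)=2\alpha(t+3m).
\end{align*}
Finally, by \eqref{eq:recall} and $\mu\delta\le\frac13$,
\[
3m\le\frac t{2\sigma^2}\le\frac1{2\sigma}\le\frac1{\sigma+t}=\sigma-t .
\]
So $|\cQ(\eta_2,\zeta)|\le2\alpha\sigma$. This completes the proof of Lemma
\ref{lem:est}. \qed

\end{document}
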